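\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[square]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{observation}{Observation}
\newcommand{\mhrplus}{\ensuremath{\mathrm{MHR}^+}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\UFM}{U_{\mathrm{FM}}}
\newcommand{\ULE}{U_{\mathrm{LE}}}

\begin{document}
\title{Limiting Entry under Mandatory Purchase: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When every consumer must buy a plan, a regulator can admit all providers, or
can make them compete for admission by turning away the most expensive one.
Essaidi, Goldner, and Weinberg showed that if values are i.i.d.\ from an
\mhrplus\ distribution with decreasing density, then each market has a unique
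symmetric equilibrium, and consumers are better off when entry is limited.

We give a short, self-contained proof. Earlier arguments first establish that
a provider's demand curve has a monotone hazard rate, and nearly all of their
work lies in that step. We avoid it. The \mhrplus\ condition makes marginal
revenue at the candidate price a monotone function of the best rival value.
This rules out price cuts pointwise, and price increases by one first-order
stochastic dominance.
\end{abstract}

\section{Introduction}

Consider an employer who offers health plans from several insurers, and whose
employees must each enroll in one. She could list every insurer. She could
also announce that the most expensive one will be dropped. The threat lowers
premiums, but it costs some employees their favorite plan. \citet{EGW20} give
a condition on consumer values under which the savings outweigh this loss.

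The hard part of their result concerns the unregulated market. A first-order
condition leaves only one candidate for a symmetric equilibrium price, but no
deviation from it, however large, may be profitable. This paper asks:
\emph{can we rule out these deviations without first working out the shape of
the demand curve?} We can, using only elementary calculus and probability.

\subsection{Model and Results}

There are $n\ge2$ providers, and a consumer's values for their plans are
i.i.d.\ draws from $F$. In the \emph{Free Market} setting every provider may
sell. In the \emph{Limited Entry} setting only the $n-1$ cheapest may. Write
$\UFM$ and $\ULE$ for expected consumer utility at the symmetric equilibrium
of each setting. Among $n$ draws from $F$, let $h_2^n(F)$ be the mean hazard
rate at the second largest, and $H_1^n(F)$ the mean reciprocal hazard rate at
the largest. Section~\ref{sec:prelim} has the formal definitions.

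The next four statements are due to \citet{EGW20}, and we keep their
numbering. Our contribution is the proof of the first, in
Section~\ref{sec:free}.

\begin{theorem}\label{thm:eq}
If $F$ is \mhrplus\ with decreasing density, then the Free Market has exactly
one symmetric equilibrium, and its price is $1/h_2^n(F)$.
\end{theorem}

Here is the idea. Let everyone charge the candidate price $p$, and condition
on the consumer's highest value $y$ for a rival plan. A provider's marginal
revenue is then $m(y)=1-F(y)-pf(y)$, and the first-order condition says that
$m$ has mean zero. One of the two inequalities defining \mhrplus\ bounds $p$,
and the other then gives $m'\le0$. A change in price shifts the argument of
$m$, so marginal revenue points back toward $p$. The only care needed is at
the top of a bounded support, where we use decreasing density.

With the price known, Section~\ref{sec:util} compares the two settings in a
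few lines.

\begin{theorem}\label{thm:iff}
For any $F$ whose Free Market has a symmetric equilibrium, $\ULE\ge\UFM$ holds
exactly when $H_1^n(F)\le n/h_2^n(F)$ (the \emph{Limit-Entry Condition}).
\end{theorem}

\begin{theorem}\label{thm:mhr}
Every MHR distribution with decreasing density meets the Limit-Entry
Condition, with strict inequality.
\end{theorem}

\begin{corollary}[Main result]\label{cor:main}
If $F$ is \mhrplus\ with decreasing density, then each setting has exactly one
symmetric equilibrium, and $\ULE>\UFM$.
\end{corollary}

Section~\ref{sec:ext}, which is not needed for any of these, adapts the proof
to MHR distributions with decreasing density.

\subsection{Related Work}

The closest work is \citet{EGW20}. They view a provider's demand curve as the
tail of a distribution $F_p^*$, and prove that $F_p^*$ is MHR. To do so, they
write its tail, its density, and the derivative of its density as convolutions
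with boundary terms, multiply two estimates, and control the leftover terms by
a further chain of inequalities.\footnote{Their formula for the derivative of
the density (Proposition~3.1 there) has no term for a jump of $f$ at the top of
the support. For $F$ uniform on $[0,1]$, $n=3$, and a price increase
$t\in(0,1)$, it gives $0$ in place of $-2(1-t)$. We therefore treat bounded
supports explicitly.} Virtual value theory \citep{Myerson81} then supplies the
best response, and is used again to compare utilities.

The Free Market model and its price formula go back to \citet{PS85}.
\citet{CN91} prove existence for log-concave densities, and \citet{APN95} weigh
variety against profit under that assumption. These results do not cover
Theorem~\ref{thm:eq}: the density proportional to $1/(1+x)$ on $(0,1)$ is
decreasing and \mhrplus, but is not log-concave.

The shortest earlier route that we know uses log-concavity of $F$ and $1-F$,
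the conditions under which \citet{Quint14} obtains log-concave demand. A
provider's own value is MHR, and so is the negative of the best rival value.
Their sum is then MHR by the convolution theorem of \citet{BMP63}. This route
is quick to state, but the convolution theorem carries all of the difficulty.
Its classical proof uses total positivity, expanding a determinant of
convolutions as a double integral and integrating by parts. A recent treatment
by \citet{Sanguesa26} deduces it from a mixture theorem for the hazard rate
order. We neither use nor reprove any such theorem.

We do borrow some elementary ideas. The dominance in Lemma~\ref{lem:sign} and
the representation of a shift as a maximum in Section~\ref{sec:ext} are
standard facts about the reversed hazard rate order; see \citet{SS07} for
background. The proof of Theorem~\ref{thm:mhr} is that of \citet{EGW20}, with
a remark on strictness added. All three are proved in full below.

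\subsection{Brief Summary}

We replace a statement about the hazard rate of a convolution with the
monotonicity of one explicit function, $1-F-pf$. Demand is differentiated only
once, and there is no integration by parts, total positivity, or virtual value
theory. We do not recover the intermediate fact that $F_p^*$ is MHR, which
\citet{EGW20} also develop for asymmetric providers. None of the four
statements above requires it.

\section{Notation and Preliminaries}\label{sec:prelim}

Values $v_1,\dots,v_n$ are non-negative and i.i.d.\ with CDF $F$. As usual,
$F$ has a density $f$ that is positive on an interval and zero elsewhere.
Subtracting a constant from all values changes no purchase, so we take this
interval to be $(0,b)$, with $b\le\infty$. So that utilities are finite, $F$
has finite mean (which is automatic for MHR distributions). We write $S:=1-F$,
and $h:=f/S$ for the hazard rate. Prices are non-negative, and an equilibrium
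is \emph{symmetric} if all providers post the same price.

\medskip\noindent\textbf{Free Market Setting:} Providers post prices
$p_1,\dots,p_n$. The consumer buys a plan maximizing $v_i-p_i$, whatever its
sign, and this maximum is her \emph{utility}. A provider earns his price times
the probability that he is chosen.

\medskip\noindent\textbf{Limited Entry Setting:} The game is the same, except
that one provider with the highest price is removed before the consumer
chooses. Ties may be broken by any rule.

\begin{observation}\label{obs:le}
Under Limited Entry, price $0$ is the unique symmetric equilibrium.
\end{observation}
\begin{proof}
At common price $0$, anyone who charges more is removed. At a common price
$r>0$, some provider earns at most $r/n$. By charging $r-\varepsilon$ he is
admitted and earns at least $(r-\varepsilon)/(n-1)$, which is more for small
$\varepsilon$.
\end{proof}

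\subsection{Distributional Properties}

\begin{definition}[MHR, Decreasing Density]
$F$ is \emph{MHR} if $h$ is non-decreasing on $(0,b)$. It has
\emph{decreasing density} if $f$ is non-increasing on $(0,b)$.
\end{definition}

\begin{definition}[\mhrplus]
Following \citet{EGW20}, $F$ is \mhrplus\ if $f$ is differentiable on $(0,b)$
and, for some constant $c\ge0$, both $f\ge cS$ and $-f'\le cf$ hold there.
\end{definition}

\begin{observation}\label{obs:dist}
Every \mhrplus\ distribution is MHR. If $F$ is MHR with decreasing density,
then $f\le\lambda\le h$ on $(0,b)$ for some constant $\lambda\in(0,\infty)$.
In particular, $f$ is bounded.
\end{observation}
\begin{proof}
First, $h'=(f'+hf)/S\ge(f'+cf)/S\ge0$. Second, take
$\lambda:=\lim_{x\downarrow0}h(x)$, which is finite because $h$ is
non-decreasing. It equals $\lim_{x\downarrow0}f(x)$ because $S(0)=1$.
\end{proof}

\begin{definition}[Order Statistics]
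Let $X_i^n$ be the $i$th largest of $n$ independent draws from $F$. Set
$h_2^n(F):=\E[h(X_2^n)]$ and $H_1^n(F):=\E[1/h(X_1^n)]$. The \emph{best rival
value} is $Y:=X_1^{n-1}$.
\end{definition}

The density of $Y$ is $(n-1)F^{n-2}f$, and that of $X_2^n$ is $nS$ times this.
Hence
\begin{equation}\label{eq:h2}
h_2^n(F)=n\,\E[f(Y)].
\end{equation}

\section{Ruling Out Deviations in the Free Market Setting}\label{sec:free}

In this section we prove Theorem~\ref{thm:eq}. The plan has three steps:
\begin{itemize}
\item Find the only candidate price $p$ from the first-order condition.
\item Show that marginal revenue at $p$ is monotone in the best rival value.
\item Deduce that a provider's revenue rises up to $p$ and falls afterwards.
\end{itemize}

Suppose that the rivals share a common price and one provider charges $t$ more,
where $t$ may be negative. He sells when his value exceeds $Y+t$, so his demand
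is
\[
Q(t):=\E[S(Y+t)].
\]
By symmetry, $Q(0)=1/n$. If $f$ is bounded, then $S$ is Lipschitz with $S'=-f$
almost everywhere. Since $Y$ has a density, dominated convergence then gives
$Q'(t)=-\E[f(Y+t)]$ for every $t$.

\begin{proposition}\label{prop:foc}
Any symmetric equilibrium of the Free Market has price
\[
p:=\frac{\E[S(Y)]}{\E[f(Y)]}=\frac1{h_2^n(F)}.
\]
\end{proposition}
\begin{proof}
The two expressions agree by \eqref{eq:h2}. An equilibrium price $r$ is
positive, since $tQ(t)>0$ for small $t>0$. So $t=0$ is an interior maximum of
$(r+t)Q(t)$. For bounded $f$, differentiating gives
$\E[S(Y)]-r\,\E[f(Y)]=0$. Unbounded densities matter only for
Theorem~\ref{thm:iff}, and are handled in Appendix~\ref{app}.
\end{proof}

Now define the \emph{marginal revenue}
\[
m(x):=S(x)-pf(x),\qquad x\in\mathbb R.
\]
The choice of $p$ says exactly that $\E[m(Y)]=0$. The next lemma is the heart
of the proof.

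\begin{lemma}\label{lem:sign}
Let $F$ be \mhrplus\ with decreasing density. Then for all $t>0$,
\[
\E[m(Y-t)]\ \ge\ 0\ \ge\ \E[m(Y+t)].
\]
\end{lemma}
\begin{proof}
Taking expectations in $cS(Y)\le f(Y)$ gives $cp\le1$. So on $(0,b)$,
\[
m'=-f-pf'\le(cp-1)f\le0.
\]
Also $m\le1$ everywhere, with equality on $(-\infty,0]$. Thus \emph{$m$ is
non-increasing on $(-\infty,b)$}. In particular $m(Y-t)\ge m(Y)$, which is the
first inequality after taking expectations. If $b=\infty$, the second follows
in the same way.

If $b<\infty$, then $m$ vanishes on $[b,\infty)$. So we may assume $t<b$ and
condition on $Y+t<b$. For $t\le x\le b$, decreasing density gives $[x-t,x]$ at
least as much mass as $[b-t,b]$, so
\[
F(x)-F(x-t)\ \ge\ 1-F(b-t)\ \ge\ F(x)\bigl(1-F(b-t)\bigr).
\]
That is, $F(x-t)\le F(x)F(b-t)$, which also holds trivially for $x<t$. Hence
for all $x\le b$,
\[
\Pr[Y+t\le x\mid Y+t<b]=\left(\frac{F(x-t)}{F(b-t)}\right)^{n-1}
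\le F(x)^{n-1}=\Pr[Y\le x].
\]
So the conditional law of $Y+t$ stochastically dominates the law of $Y$. Both
live on $(0,b)$, where $m$ is non-increasing. Therefore
$\E[m(Y+t)\mid Y+t<b]\le\E[m(Y)]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The density is bounded by Observation~\ref{obs:dist}. Against rivals at price
$p$, charging $p+t$ earns $R(t):=(p+t)Q(t)$, and
\[
R'(t)=\E[m(Y+t)]-t\,\E[f(Y+t)].
\]
By Lemma~\ref{lem:sign}, this is non-negative for $t<0$ and non-positive for
$t>0$. So $R$ is maximized at $t=0$, and $p$ is a symmetric equilibrium. By
Proposition~\ref{prop:foc} there is no other.
\end{proof}

\section{Comparing the Two Settings}\label{sec:util}

Limiting entry saves the consumer $p$ and costs her one of her $n$ options. It
remains to value that option.

\begin{proof}[Proof of Theorem~\ref{thm:iff}]
Observation~\ref{obs:le} gives $\ULE=\E[Y]$, and Proposition~\ref{prop:foc}
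gives $\UFM=\E[X_1^n]-p$. Writing each mean as the integral of its tail,
\[
\E[X_1^n]-\E[Y]=\int_0^b(F^{n-1}-F^n)\,dx
=\frac1n\int_0^b\frac Sf\cdot nF^{n-1}f\,dx=\frac{H_1^n(F)}n.
\]
The last step holds because $nF^{n-1}f$ is the density of $X_1^n$. Hence
\begin{equation}\label{eq:gap}
\ULE-\UFM=\frac1{h_2^n(F)}-\frac{H_1^n(F)}n,
\end{equation}
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mhr}]
By Observation~\ref{obs:dist} and \eqref{eq:h2},
\[
H_1^n(F)\le\frac1\lambda\le\frac1{\E[f(Y)]}=\frac n{h_2^n(F)}.
\]
Equality throughout would force $h=\lambda=f$ almost everywhere on $(0,b)$.
But $h>f$ there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Theorem~\ref{thm:eq} and Observation~\ref{obs:le} give the two equilibria.
Since $F$ is MHR, Theorem~\ref{thm:mhr} makes \eqref{eq:gap} positive.
\end{proof}

\section{Extension: MHR Distributions with Decreasing Density}\label{sec:ext}

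Without \mhrplus, the function $m$ need not be monotone. Under MHR it is still
monotone until it turns negative, and this is enough. The resulting statement
also follows from the convolution theorem of \citet{BMP63}; we include it to
show that the direct argument reaches it too.

\begin{proposition}
Theorem~\ref{thm:eq} and Corollary~\ref{cor:main} hold for every MHR
distribution with decreasing density.
\end{proposition}
\begin{proof}
Only Lemma~\ref{lem:sign} needs a new proof. On $(-\infty,b)$ we have
$m=S\cdot(1-ph)$, where both factors are non-increasing and $S>0$. So for each
$z<b$:
\begin{itemize}
\item[(a)] if $m(z)\ge0$, then $m(\max\{x,z\})\le m(x)$ for all $x$;
\item[(b)] if $m(z)<0$, then $m<0$ on $[z,b)$.
\end{itemize}
Fix $t>0$. As $F$ is concave on $(0,\infty)$, so is $\log F$. The function
equal to $(F(x-t)/F(x))^{n-1}$ for $x>t$, and to $0$ otherwise, is therefore a
CDF. Draw $Z$ from it independently of $Y$. Multiplying CDFs shows that
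$\max\{Y,Z\}$ is distributed as $Y+t$.

For every fixed $z$ we have $\E[m(\max\{Y,z\})]\le0$. This follows from (a) or
(b) when $z<b$, and from $m(z)=0$ when $z\ge b$. Averaging over $z=Z$ gives
$\E[m(Y+t)]\le0$.

Next, $\max\{Y-t,Z-t\}$ is distributed as $Y$, so $Z-t<b$ almost surely.
Suppose that $\E[m(Y-t)]<0$. Then (a) or (b) gives $\E[m(\max\{Y-t,z\})]<0$ for
every $z<b$. Averaging over $z=Z-t$ gives $\E[m(Y)]<0$, a contradiction.
\end{proof}

\appendix
\section{Proof of Proposition~\ref{prop:foc} for Unbounded Densities}\label{app}

Let $r>0$ be a symmetric equilibrium price, and put
$d(s):=\E[f(Y+s)]\in[0,\infty]$. We must show that $d(0)=1/(nr)$. For $0<t<r$,
the equilibrium inequalities $(r\mp t)Q(\mp t)\le r/n$ rearrange to
\[
\frac{Q(-t)-Q(0)}t\le\frac1{n(r-t)}
\qquad\text{and}\qquad
\frac{Q(0)-Q(t)}t\ge\frac1{n(r+t)}.
\]
The first quotient is $\E[(F(Y)-F(Y-t))/t]$. Since $F'=f$ almost everywhere,
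Fatou's lemma as $t\downarrow0$ gives $d(0)\le1/(nr)$.

The second quotient is $\frac1t\int_0^td(s)\,ds$, by Tonelli's theorem. Let
$w:=\sqrt{n-1}\,fF^{(n-2)/2}$. For $s\ge0$, the bound $F(y)\le F(y+s)$ and
Cauchy--Schwarz give
\[
d(s)=(n-1)\int f(y+s)f(y)F(y)^{n-2}\,dy
\le\int w(y+s)w(y)\,dy\le\int w(y)^2\,dy=d(0).
\]
So $d(0)\ge1/(n(r+t))$, and letting $t\downarrow0$ finishes the proof. \qed

\end{document}
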